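\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmunique}{Theorem \ref{unique}}
\newtheorem*{corunique}{Corollary \ref{uniqueknot}}
\newtheorem*{thmupper}{Theorem \ref{upper}}
\newtheorem*{thmlower}{Theorem \ref{lower}}
\newtheorem*{thmequal}{Theorem \ref{equal}}
\newtheorem*{thmsix}{Theorem \ref{six}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hth}{\mathbf{H}^3}

\begin{document}

\title[Chains of Circles and Totally Geodesic Seifert Surfaces]{Chains of Circles and Totally Geodesic Seifert Surfaces in Hyperbolic Knot and Link Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Adams, Bennett, Davis, Jennings, Kloke, Perry and Schoenfeld that a semifree totally geodesic Seifert surface is the only one with its boundary slopes. A second surface would produce finitely many circles, each enclosing a smaller one. In addition, we derive their bounds on the width invariant from a single inversion, obtaining $1\le w\le 2\cos(\pi/n)$ in the presence of an essential $n$-gon. Finally, we show that their proof that the Six Theorem is sharp for knots can be carried out without totally geodesic surfaces.
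\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A knot or link $L$ in $S^3$ is hyperbolic when $S^3-L=\Hth/\Gamma$ for a torsion-free lattice $\Gamma$. A surface in $S^3-L$ is totally geodesic when, after an isotopy, its preimage in $\Hth$ is a union of geodesic planes. We always assume that this isotopy has been performed. We work in the upper half-space model, and count the lines in its boundary as circles through $\infty$.

In \cite{AS}, Adams and Schoenfeld found the first hyperbolic knots with totally geodesic Seifert surfaces. In \cite{ABD}, Adams, Bennett, Davis, Jennings, Kloke, Perry and Schoenfeld constructed many more, and proved general theorems restricting such surfaces. Adams \cite{Adams} later extended results on width to quasi-Fuchsian surfaces, and Le and Palmer \cite{LP} proved stronger uniqueness statements for particular knots by arithmetic methods. Our purpose is to simplify the proofs in \cite{ABD}, whose results we cite by their numbers in the arXiv version. None of those results is assumed.

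\begin{defn}
A \textbf{Seifert surface} for $L$ is a compact connected embedded surface $S$ with boundary $L$. We allow it to be nonorientable. It is \textbf{semifree} if the manifold $X=S^3-N(L)-N(S)$ contains a compressing disk for $\partial X$.
\end{defn}

The main theorem is the uniqueness theorem \cite[Theorem 3.3]{ABD}, which we prove in Section \ref{S:unique}.

\begin{thmunique}
Let $S$ and $T$ be totally geodesic Seifert surfaces for a hyperbolic knot or link $L$, with equal boundary slopes on every component of $L$. If $S$ is semifree, then $S=T$.
\end{thmunique}

\begin{corunique}
If a hyperbolic knot has a semifree orientable totally geodesic Seifert surface, then it has exactly one orientable totally geodesic Seifert surface.
\end{corunique}

Two ideas come from \cite{ABD}: a compressing disk gives a closed chain of tangent lifts of $S$, and a second surface would supply a lift passing through each point of tangency. We prove the first of these in Section \ref{S:chains}. The argument in \cite{ABD} goes on to put the chain in a special position and analyze four possible locations for a lift of $T$. We replace that analysis by choosing the smallest circle, in the spirit of an innermost disk argument. This also disposes of a configuration that the analysis leaves untreated.

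The same chains control the width invariant of \cite{ABD}.

\begin{defn}
The \textbf{width} of $S$ on a cusp neighborhood is the Euclidean distance across the annulus obtained by cutting the cusp torus along a geodesic with the slope of $\partial S$. If the cusps are enlarged, with their widths kept equal, until a tangency first occurs, the common value $w$ is the \textbf{balanced width} of $S$.
\end{defn}

\begin{defn}
A compressing disk for $\partial X$ is an \textbf{$n$-gon} if its boundary meets the cusp tori in $n$ arcs. It is \textbf{essential} if no isotopy lowers $n$.
\end{defn}

In Section \ref{S:width} we prove the following three theorems, in which $S$ is a totally geodesic Seifert surface of balanced width $w$. They recover the bounds and the equality case in \cite[Theorems 4.1--4.3]{ABD}, and the first improves the bound $w<2$ given there.

\begin{thmupper}
If there is an $n$-gon in the complement of $S$, then $w\le 2\cos(\pi/n)$. In particular, $w<2$ whenever $S$ is semifree.
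\end{thmupper}

\begin{thmlower}
We always have $w\ge 1$.
\end{thmlower}

\begin{thmequal}
The equality $w=1$ holds exactly when there is an essential $3$-gon in the complement of $S$. In that case $S$ is nonorientable.
\end{thmequal}

Finally, Section \ref{S:six} treats the application to Dehn surgery \cite[Theorem 5.3]{ABD}.

\begin{thmsix}
For odd $p\ge3$, the longitude of the $(p,p,p)$ pretzel knot has length six on the maximal cusp, and surgery along it is not hyperbolike. Thus the Six Theorem is sharp for knots in $S^3$.
\end{thmsix}

We do not revisit the orbifold examples of \cite{ABD}, including those offered to show that the constant $2$ is optimal, or its theorem on widths under twisting.

\section{Generating Chains of Circles}\label{S:chains}

\subsection{Background on Circles and Cusps}

Let $S$ be a totally geodesic Seifert surface. Call the components of its preimage in $\Hth$ \textbf{$S$-planes}, and call their boundaries \textbf{$S$-circles}. Since $S$ is embedded, distinct $S$-planes are disjoint. So distinct $S$-circles never cross, and they share at most one point.

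A \textbf{cusp point} is a parabolic fixed point of $\Gamma$. A small cusp neighborhood meets $S$ in one vertical annulus. Hence, when a cusp point $p$ is placed at $\infty$, the $S$-circles through $p$ are equally spaced parallel lines. Their direction is that of the boundary slope, and the meridian translates each line to the next. We call consecutive members of this family \textbf{adjacent at $p$}.

\subsection{Chains from Compressing Disks}

\begin{defn}
A \textbf{chain} of length $m$ consists of $S$-circles $C_i$ and cusp points $p_i$, indexed modulo $m$, such that $C_i$ and $C_{i+1}$ are adjacent at $p_i$ and $p_{i-1}\ne p_i$ for all $i$.
\end{defn}

Thus $C_i$ contains both $p_{i-1}$ and $p_i$. Since two $S$-circles share at most one point, $m\ge3$.

\begin{lem}\label{chain}
If there is an $n$-gon in the complement of $S$, then there is a chain of length at most $n$. In particular, a semifree surface has a chain.
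\end{lem}

\begin{proof}
Remove small cusp neighborhoods and cut along $S$ to obtain $X$. It is covered by a region $\widetilde X$ of $\Hth$ whose faces are of two kinds: $S$-planes with horodisks removed, and horospherical strips between adjacent $S$-planes. The faces are simply connected and meet along horocycles.

The boundary of the $n$-gon lifts to a loop that is not null-homotopic in $\partial\widetilde X$ and crosses these horocycles $2n$ times. Homotope the loop in $\partial \widetilde X$ to minimize the number of crossings. As the faces are simply connected, the loop does not lie in one face, and it never enters and leaves a face by the same horocycle. It therefore alternates between crossing a strip, from one $S$-plane to an adjacent one, and crossing an $S$-plane, from one horoball to a different one. These planes and the centers of these horoballs form the chain.
\end{proof}

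\section{Using the Smallest Circle to Prove Uniqueness}\label{S:unique}

\begin{thm}\label{unique}
Let $S$ and $T$ be totally geodesic Seifert surfaces for a hyperbolic knot or link $L$, with equal boundary slopes on every component of $L$. If $S$ is semifree, then $S=T$.
\end{thm}

\begin{proof}
Suppose $S\ne T$, so that no $S$-circle is a $T$-circle. Take a chain $(C_i,p_i)$ for $S$. With $p_i$ at $\infty$, the $T$-circles through $p_i$ are lines parallel to $C_i$. They are permuted by the meridian, which carries $C_i$ to $C_{i+1}$ or the reverse, so one of them lies strictly between $C_i$ and $C_{i+1}$. Call it $T_i$. Then
\begin{equation}\label{sep}
T_i \text{ passes through } p_i \text{ and separates } p_{i-1} \text{ from } p_{i+1}.
\end{equation}

Now choose coordinates in which none of the finitely many $T_i$ passes through $\infty$, and let $T_j$ have the smallest radius. By \eqref{sep}, it has a point $p_k$, with $k=j\pm1$, strictly inside it. The circle $T_k$ passes through $p_k$ and cannot cross $T_j$. So $T_k$ lies inside $T_j$ and has smaller radius, a contradiction.
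\end{proof}

\begin{cor}\label{uniqueknot}
If a hyperbolic knot has a semifree orientable totally geodesic Seifert surface, then it has exactly one orientable totally geodesic Seifert surface.
\end{cor}

\begin{proof}
The boundary slope of every orientable Seifert surface is the longitude, so Theorem \ref{unique} applies.
\end{proof}

Note that connectedness enters only in the first sentence of the proof of Theorem \ref{unique}, and it is used in the same way in \cite{ABD}. For disconnected surfaces, the proof shows that $S$ and $T$ share a component.

Note also that the proof in the arXiv version of \cite{ABD} ends by asserting that two successive separating planes must intersect. For a chain of length at least four, the local picture also allows the second circle to be nested inside the first, and one then has to continue around the chain. Starting from the smallest circle makes this unnecessary.

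\section{Chains and the Width Invariant}\label{S:width}

Throughout this section, $S$ is a totally geodesic Seifert surface of balanced width $w$. The balanced cusps lift to horoballs with disjoint interiors, one at each cusp point, and some two of them are tangent. Write $d(p)$ for the Euclidean diameter of the horoball at $p\neq\infty$. Disjointness says that
\begin{equation}\label{disjoint}
d(p)\,d(q)\le |p-q|^2\qquad (p\ne q).
\end{equation}
For a circle $C$, let $k(C)$ be the reciprocal of its diameter, with $k(C)=0$ for a line.

\subsection{Bounds on Width}

Both bounds follow from one computation, of the kind familiar from Ford circles \cite{Ford}.

\begin{lem}\label{invert}
Let $p\ne\infty$ be a cusp point.
\begin{enumerate}
\item[(a)] If $C$ and $C'$ are adjacent at $p$, then $w/d(p)\le k(C)+k(C')$.
\item[(b)] Some $S$-circle $C$ through $p$ has $0<k(C)\le w/d(p)$.
\end{enumerate}
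\end{lem}

\begin{proof}
Invert in the unit sphere centered at $p$. The horoball at $p$ becomes the region above height $1/d(p)$, so the $S$-circles through $p$ become parallel lines with Euclidean spacing $w/d(p)$. The image of $C$ lies at distance $k(C)$ from $p$. Now (a) is the triangle inequality, and for (b) we take the nearest line that misses $p$.
\end{proof}

\begin{thm}\label{upper}
If there is an $n$-gon in the complement of $S$, then $w\le 2\cos(\pi/n)$. In particular, $w<2$ whenever $S$ is semifree.
\end{thm}

\begin{proof}
Take a chain of length $m\le n$, and place $p_0=p_m$ at $\infty$. Set $x_i=d(p_i)^{-1/2}$, with $x_i=0$ when $p_i=\infty$. If $C_i$ is not a line, its diameter is at least $|p_{i-1}-p_i|$, so \eqref{disjoint} gives $k(C_i)\le x_{i-1}x_i$. For a line this inequality is trivial. By Lemma \ref{invert}(a), $wx_i^2\le x_{i-1}x_i+x_ix_{i+1}$ when $p_i\neq\infty$. Hence, for all $i$,
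\[
w\,x_i\le x_{i-1}+x_{i+1}.
\]
As in the discrete Wirtinger inequality \cite{FTT}, we compare with $s_i=\sin(i\pi/m)$. Since $x_0=x_m=s_0=s_m=0$,
\[
w\sum_{i=1}^{m-1}s_ix_i\ \le\ \sum_{i=1}^{m-1}(s_{i-1}+s_{i+1})x_i\ =\ 2\cos(\pi/m)\sum_{i=1}^{m-1}s_ix_i .
\]
The sum is positive because $p_1\ne\infty$. So $w\le2\cos(\pi/m)\le2\cos(\pi/n)$.
\end{proof}

\begin{thm}\label{lower}
We always have $w\ge 1$.
\end{thm}

\begin{proof}
Take two tangent horoballs, and place one at $\infty$ with height $1$. The other has diameter $1$, so by Lemma \ref{invert}(b) some $S$-circle $C$ has finite diameter at least $1/w$. But $C$ cannot cross the $S$-circles through $\infty$, which are lines spaced $w$ apart. Hence $1/w\le w$.
\end{proof}

\subsection{The Case of Equality}

\begin{thm}\label{equal}
The equality $w=1$ holds exactly when there is an essential $3$-gon in the complement of $S$. In that case $S$ is nonorientable.
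\end{thm}

\begin{proof}
Given an essential $3$-gon, the last two theorems yield $1\le w\le2\cos(\pi/3)=1$. Each of its three cusp arcs crosses a cusp annulus of $\partial X$, since otherwise there would be a chain of length less than three. If $S$ were orientable, each arc would lead from one side of $S$ to the other, and their number would be even. This parity argument is from \cite{ABD}.

Conversely, let $w=1$. The circle $C$ in the last proof then has diameter $1$ and lies in a strip of width $1$, so it touches the two bounding lines at points $a$ and $b$. These are cusp points. Indeed, $S$ is compact outside small cusp neighborhoods, so distinct $S$-planes stay a definite distance apart outside the corresponding horoballs. Asymptotic rays in two such planes must therefore end inside a horoball.

Let $\Delta$ be the ideal triangle with vertices $a$, $b$ and $\infty$. Its sides lie in $S$-planes. Any other $S$-circle in the strip has diameter at most $1$ and does not cross $C$, so it lies either inside $C$ or strictly on one side of the line $ab$. Thus the interior of $\Delta$ lies in a single complementary region $R$ of the $S$-planes. Apart from the three circles belonging to $\Delta$, each circle bounding $R$ lies strictly on one side of $ab$.

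We check that $\Delta$ embeds in the link complement cut along $S$. A nontrivial $\gamma\in\Gamma$ has infinite order, so $\gamma\Delta\ne\Delta$. Suppose $\gamma$ preserves $R$. Then $\gamma\Delta$ belongs to three mutually tangent circles bounding $R$, at least one of which does not belong to $\Delta$. These new circles all lie on the same side of $ab$. So two vertices of $\gamma\Delta$ lie strictly on that side, and the third either does too or is a vertex of $\Delta$. Hence $\gamma\Delta$ misses $\Delta$.

Truncating by small cusps, we get an embedded disk in $X$ with three cusp arcs. Its lifted boundary crosses the horospherical strip at $\infty$ exactly once, so it is not null-homotopic in $\partial\widetilde X$. The disk is therefore a $3$-gon. It is essential because, by Lemma \ref{chain}, every $n$-gon has $n\ge3$.
\end{proof}

\section{Application: Pretzel Knots and the Six Theorem}\label{S:six}

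A closed $3$-manifold is \emph{hyperbolike} if it is irreducible and its fundamental group is infinite and word-hyperbolic. The Six Theorem of Agol \cite{Agol} and Lackenby \cite{Lackenby} states that filling a one-cusped orientable finite-volume hyperbolic $3$-manifold along a slope of length greater than six on an embedded cusp gives a hyperbolike manifold.

Let $K$ be the $(p,p,p)$ pretzel knot, with $p\ge3$ odd. It is a prime alternating knot and not a torus knot, so it is hyperbolic \cite{Menasco}. It bounds a genus one Seifert surface $F$, made of disks at the two poles of a sphere joined by three bands with $p$ half twists each. Let $\lambda=F\cap\partial N(K)$ be the longitude.

The examples, and the symmetry used in the first lemma, are those of \cite{ABD}. There, both lemmas below are deduced using the fact that $F$ is totally geodesic, and the second also uses \cite[Theorem 7.1]{Agol}. Neither input is needed.

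\begin{lem}\label{long}
The length of $\lambda$ on the maximal cusp is at least six.
\end{lem}

\begin{proof}
The surface $F$ is preserved by the rotation of order three about the polar axis. It is also preserved by the rotation of order two about the equator, which pierces each band at its middle crossing. These rotations commute and their axes miss $K$. Taking $N(K)$ invariant, we obtain a free action of a cyclic group of order six on $\lambda$, and some generator $g$ advances $\lambda$ by a sixth of a turn.

Lift $g$ to a map $\tilde g$ of the universal cover that advances a lift of $\lambda$ by a sixth of its period. Then $\tilde g^6$ is the longitudinal covering translation $\ell\in\Gamma$. By Mostow--Prasad rigidity \cite{Prasad}, the automorphism of $\Gamma$ given by conjugation by $\tilde g$ is also conjugation by an isometry $\tau$, which preserves orientation because $g$ does. Since $\Gamma$ has trivial centralizer, $\tau^6=\ell$.

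Place the fixed point of $\ell$ at $\infty$, with the maximal cusp at height $1$. Then $\tau$ is a translation through one sixth of the length of $\lambda$. It normalizes $\Gamma$, so it permutes the horoballs. Some horoball has diameter $1$, and its interior misses that of its image under $\tau$. So $\tau$ translates by at least $1$.
\end{proof}

\begin{lem}\label{torus}
Surgery on $K$ along $\lambda$ is not hyperbolike.
\end{lem}

\begin{proof}
Capping off $F$ gives a nonseparating torus in the surgered manifold. If this torus compresses, we obtain a nonseparating sphere, and the manifold is reducible. Otherwise the fundamental group contains $\mathbf{Z}^2$ and is not word-hyperbolic.
\end{proof}

By Lemma \ref{torus} and the Six Theorem, $\lambda$ has length at most six. Together with Lemma \ref{long}, this proves:

\begin{thm}\label{six}
For odd $p\ge3$, the longitude of the $(p,p,p)$ pretzel knot has length six on the maximal cusp, and surgery along it is not hyperbolike. Thus the Six Theorem is sharp for knots in $S^3$.
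\end{thm}

\end{document}
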